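# Optimal spectral approximation of Unique Games without enumerating labels

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $\lambda_r$ be the $r$'th smallest eigenvalue of the normalized Laplacian of a constraint graph, and put $\lambda=\min\{1,\lambda_r\}$. Guruswami and Sinop approximated the minimization version of Unique Games, with $n$ variables and $k$ labels, within $O(1/\lambda)$ in time $k^{O(r)}n^{O(1)}$.

We improve both the ratio and the running time. We obtain the ratio $O(\min\{1/\lambda,\sqrt{\log k/\lambda}\})$ in time $2^{O(r)}(nk)^{O(1)}$. Under the Unique Games conjecture, this ratio is optimal up to an absolute constant for every $k$ and $\lambda$. For minimum bisection and small set expansion we obtain the ratio $(1+\varepsilon)/\lambda$ in time $\varepsilon^{-O(r)}n^{O(1)}$, missing the prescribed size by $O(1/\varepsilon)$ vertices.

The main tool is a perceptron that guesses its own mistakes. Starting from a single label, it grows a partial labeling that improves the current solution, with probability $2^{-O(r)}/(nk)$.

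## 1 Introduction

For many cut and labeling problems, the best possible approximation ratio is governed by the Unique Games conjecture (UGC) [Kho02], a proof of which was recently announced [Ope26]. One would like to know which instances escape these worst-case bounds, and by how much.

**Approximation from higher eigenvalues.** In the minimization version of Unique Games we seek a labeling that violates the least weight of constraints. Following Arora et al. [AKK+08], Makarychev and Makarychev [MM10] gave an $O(1/\lambda_2)$ approximation. Guruswami and Sinop [GS11] and Barak, Raghavendra and Steurer [BRS11] replaced $\lambda_2$ by $\lambda_r$, using semidefinite hierarchies.

Throughout, $\lambda=\min\{1,\lambda_r\}>0$. The fast solver of [GS12, Theorem 1] gives the ratio $3/\lambda$ for Unique Games in time $k^{O(r)}n^{O(1)}$. It also gives $1.5/\lambda$ for several partitioning problems in time $2^{O(r)}n^{O(1)}$, with $o(n)$ imbalance in the case of bisection.

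To our knowledge these bounds have not been improved for general graphs. Anderson, Hopkins, Rajaraman and Steurer [AHRS25] have near-linear time algorithms for 2-CSPs of low threshold rank, but with additive error. Deguchi, Kawarabayashi and Mori [DKM26] treat cut problems on everywhere-dense graphs. For conductance, Kwok et al. [KLL+13] obtain the ratio $O(r/\sqrt{\lambda_r})$.

Our main result follows. All our algorithms are randomized and succeed with probability at least $2/3$.

**Theorem 1.** *The minimization version of Unique Games with $n$ variables and $k\ge2$ labels can be approximated within*
$$O\Big(\min\Big\{\frac1\lambda,\ \sqrt{\frac{\log k}{\lambda}}\Big\}\Big)$$
*in time $2^{O(r)}(nk)^{O(1)}$. The hidden constants are absolute.*

For every fixed alphabet, and in particular for Min UnCut, the ratio drops from $O(1/\lambda)$ to $O(1/\sqrt\lambda)$. For $r=O(\log n)$ the running time is polynomial whatever the alphabet, where it was $n^{O(\log k)}$ before. A separate and simpler argument improves the partitioning half of the theorem of [GS12].

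**Theorem 2.** *Let $G$ be a weighted graph with positive vertex weights $b$. Let $\mathrm{OPT}$ be the least cut weight of a set $S$ with $b(S)=\mu$, and let $\varepsilon\in(0,1/2)$. In time $\varepsilon^{-O(r)}n^{O(1)}$ one can find:*

*(a) a set $S$ with $|b(S)-\mu|=O(\max_u b_u/\varepsilon)$ and cut weight at most $\frac{1+\varepsilon}{\lambda}\mathrm{OPT}$;*

*(b) if $b\equiv1$, a set of size exactly $\mu$ and cut weight at most $\frac{2+\varepsilon}{\lambda}\mathrm{OPT}$;*

*(c) a $\frac n{n-1}\cdot\frac{1+\varepsilon}{\lambda}$ approximation to uniform sparsest cut.*

Simple reductions from known hardness statements show that the ratios in Theorems 1 and 2(a) are the right ones.

**Theorem 3.** *There is an absolute constant $c>0$ such that the following hold for every rational $\lambda\in(0,1]$.*

*(a) Assume the UGC. For every $k\ge 2$, it is NP-hard to approximate Unique Games with $k$ labels and $\lambda_2\ge\lambda$ within $c\min\{1/\lambda,\sqrt{\log k/\lambda}\}$.*

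*(b) Assume the Small Set Expansion Hypothesis [RS10]. On graphs with $\lambda_4\ge\lambda$, it is NP-hard to approximate minimum bisection or small set expansion within any constant below $1/\lambda$, even with $o(n)$ slack in the size.*

**Main technique: Learning one patch at a time.** The factor $k^{O(r)}$ in earlier work counts the labelings of $O(r)$ seed vertices. Any algorithm that lists all good solutions must pay it, since $r-1$ satisfiable components can have $k^{r-1}$ very different optimal labelings. We instead use local search, overwriting the current labeling by a partial one, as in the expansion moves of [BVZ01]. To find a move we guess one label and then $O(r)$ further bits. The search is analyzed against an integer vector chosen by a minimization principle, rather than against an optimal labeling.

### 1.1 Organization

Section 2 is an informal overview and Section 3 has the preliminaries. Section 4 constructs the features used by the perceptron, and Section 5 contains the main technical result. Theorem 1 is proved in Section 6, Theorem 2 in Section 7, and Theorem 3 in Appendix A.

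## 2 Overview of our techniques

### 2.1 An Algorithm for a Simple Case

Suppose that the instance has only $r$ vertices, and contract random edges in the manner of Karger [Kar93]. While the uncontracted weight exceeds twice the optimum, a random uncontracted edge is satisfied by the optimal labeling with probability at least $1/2$. When this stops, we give up on the remaining edges and choose the best of the $k$ labels for each contracted vertex separately. This gives a constant ratio with probability $2^{-r}$.

### 2.2 Our Algorithm

A general graph cannot be contracted to $r$ vertices, so we use linear prediction instead. Passing to a random walk graph lets us assume $\lambda_r\ge1/2$. We then give each vertex-label pair a feature vector of length at most one, such that every cheap labeling is close to a linear function of the features with squared norm $O(r)$.

By the classical perceptron argument [Nov62], such a function is learned after $O(r)$ mistakes, regardless of $k$. We have no teacher, so the mistakes must be guessed. We show that after $t$ correct guesses, either the current prediction already improves our solution, or one of four explicit distributions hits another mistake with probability $\Omega(t/r)$. The product of these probabilities is $2^{-O(r)}$.

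This yields a constant ratio for the random walk graph. Translating back loses only $\sqrt{\log k/\lambda}$, because the random walk smooths a labeling enough for Cheeger rounding to apply.

## 3 Preliminaries

We write $\langle f,g\rangle_M=f^TMg$ and $\|f\|_M^2=f^TMf$. Polynomial factors include the bit length of the input. As is customary, we treat solutions of convex programs, eigenvectors and matrix square roots as exact. Exponentially small errors are absorbed by the slack in our constants.

**Notation 4** (Games). Let $\hat V=V\times[k]$. A *game* is a symmetric nonnegative matrix $W$ on $\hat V$ whose $k\times k$ block $W_{uv}$ has all row and column sums equal to some $w_{uv}$. A constraint between $u$ and $v$ adds a multiple of a permutation matrix to $W_{uv}$, and its transpose to $W_{vu}$. Conversely, by Birkhoff's theorem, every block is a nonnegative combination of permutation matrices. Inputs have no loops, but auxiliary games may.

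The weights $w$ define the constraint graph $G$, with degrees $d_u=\sum_vw_{uv}>0$. For $i=(u,b)$ put $d_i=d_u$. Let $D$ be the diagonal matrix of degrees, on $V$ or on $\hat V$, and let $L=D-W$. Then $0\preceq L\preceq2D$. Put
$$\mathcal E(f)=f^TLf=\tfrac12\sum_{i,j}W_{ij}(f_i-f_j)^2,\qquad \mathcal E_G(g)=\tfrac12\sum_{u,v}w_{uv}(g_u-g_v)^2 .$$
The numbers $0=\lambda_1\le\lambda_2\le\cdots$ are the eigenvalues of $I-D^{-1}w$.

**Notation 5** (Patches). A *patch* is a vector $S\in\{0,1\}^{\hat V}$ in which each block $S_u$ is zero or a standard basis vector. Let $V(S)=\{u:S_u\ne0\}$. A labeling $\tau$ is identified with a patch having $V(\tau)=V$. For $U\subseteq V$ put
$$\mathrm{viol}_u(\tau)=\sum_v\big(w_{uv}-W_{(u,\tau(u)),(v,\tau(v))}\big),\qquad \mathcal E_U(\tau)=\sum_{u,v\in U}\big(w_{uv}-W_{(u,\tau(u)),(v,\tau(v))}\big).$$
So $\mathcal E(\tau)=\sum_u\mathrm{viol}_u(\tau)$ is twice the violated weight. For a game, $\mathrm{OPT}=\min_\tau\mathcal E(\tau)$. For $T\in\mathbb Z^{\hat V}$, we obtain $\mathrm{patch}(T)$ by zeroing every block that is not a basis vector.

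**Observation 6.** *(a) If a labeling $\tau$ extends a patch $S$, and $U=V\setminus V(S)$, then $\mathcal E(\tau)\le2\mathcal E(S)+\mathcal E_U(\tau)$.*

*(b) $\mathcal E(\mathrm{patch}(T))\le\mathcal E(T)$ for all $T\in\mathbb Z^{\hat V}$.*

*Proof.* For (a), note that $\mathcal E(S)=\mathcal E_{V(S)}(\tau)+w(V(S),U)$. For (b), the zeroing map on $\mathbb Z^k$ commutes with permutations. It is also 1-Lipschitz, since distinct integer vectors are at distance at least one. Now expand each block of $W$ into permutations. ∎

We use the following published results.

**Theorem 7** ([AY81]). *For real matrices $Y,Y'$ of the same shape, put $|Y|=(Y^TY)^{1/2}$. Then $\big\||Y|-|Y'|\big\|_F^2\le2\|Y-Y'\|_F^2$.*

**Theorem 8** ([CMM06]). *If some labeling of a Unique Games instance violates at most an $\eta$ fraction of the weight, then in polynomial time one can find a labeling violating an $O(\sqrt{\eta\log k})$ fraction in expectation.*

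**Theorem 9** ([CP19]). *Given $X\in\mathbb R^{n\times p}$, an efficient randomized algorithm selects and weights $O(p)$ rows, with the following guarantee for every fixed $g\in\mathbb R^n$. If $\beta^*$ minimizes $\|X\beta-g\|$ and $\tilde\beta$ is the weighted least squares solution on the selected rows, then $\mathbb E\|X\tilde\beta-X\beta^*\|^2\le\frac12\|X\beta^*-g\|^2$.*

**Theorem 10** ([KKMO07, MOO10]). *Assume the UGC and fix $k\ge2$ and $\rho,\zeta\in(0,1)$. Let $X,Y$ be $\rho$-correlated standard Gaussians, and define $t$ by $\Pr[X\ge t]=1/k$. For systems of equations $x_u-x_v=c_{uv}$ modulo $k$, it is NP-hard to distinguish value at least $\rho-\zeta$ from value at most $\Pr[Y\ge t\mid X\ge t]+\zeta$.*

## 4 Bounded Features for Vertex-Label Pairs

In this section $W$ is a game with $\lambda_r\ge1/2$. A vector $\ell\in\mathbb R^V$ is also viewed as a diagonal matrix on $V$ or on $\hat V$.

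### 4.1 Features on the Constraint Graph

The weights below are a capped form of $D$-optimal design [KW60].

**Lemma 11.** *There are weights $0\le\ell\le d$ with $\ell(V)\le r$, and vectors $\phi_u$ with $\|\phi_u\|\le1$, such that every $g\in\mathbb R^V$ can be written as $g_u=\langle\phi_u,\beta\rangle+\xi_u$ with*
$$\|\beta\|^2+\|\xi\|_D^2\le6\big(\|g\|_\ell^2+\mathcal E_G(g)\big).$$

*Proof.* Let the columns of $F$ be the first $r-1$ eigenvectors, normalized by $F^TDF=I$, and let $F_u$ be its rows. Choose $\ell$ in the box $0\le\ell\le d$ to maximize $\log\det N-\ell(V)$, where $N=\sum_u\ell_uF_uF_u^T$.

The partial derivative in $\ell_u$ is $q_u-1$, where $q_u=F_u^TN^{-1}F_u$. Hence $q_u\ge1$ if $\ell_u>0$, and $q_u\le1$ if $\ell_u<d_u$. In particular $\ell(V)\le\sum_u\ell_uq_u=r-1$. Set $\phi_u=N^{-1/2}F_u$ if $\ell_u<d_u$, and $\phi_u=0$ otherwise.

Write $g=F\theta+g^\perp$ with $F^TDg^\perp=0$, so that $\|g^\perp\|_D^2\le2\mathcal E_G(g)$. Take $\beta=N^{1/2}\theta$. Then
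$$\|\beta\|^2=\|F\theta\|_\ell^2\le2\|g\|_\ell^2+2\|g^\perp\|_D^2 .$$
We have $\xi_u=g^\perp_u$ when $\ell_u<d_u$, and $\xi_u=g_u$ when $\ell_u=d_u$. So $\|\xi\|_D^2\le\|g^\perp\|_D^2+\|g\|_\ell^2$. Adding the two bounds proves the lemma. ∎

### 4.2 Lifting the Features

Put $Q=\ell+L$ on $\hat V$, so that $Q\preceq3D$. For any matrix $A$ with rows $a_i$, $i\in\hat V$, the ridge regression identity states that
$$v^T(AA^T+D^{-1})^{-1}v=\min_\alpha\ \|\alpha\|^2+\|v-A\alpha\|_D^2. \tag{1}$$

The next proof merges the $k$ vectors at a vertex into one object. This idea comes from [AKK+08, GS11, BRS11]; see also the rank comparison in [AHRS25].

**Lemma 12.** *With $\ell$ as in Lemma 11, there is $K\succeq0$ with all $K_{ii}\le1$ such that $(K+D^{-1})^{-1}\preceq12Q$.*

*Proof.* The function $\mathrm{Tr}\,\Sigma\big((K+D^{-1})^{-1}-12Q\big)$ is convex in $K$ and linear in $\Sigma$. By the minimax theorem, it suffices to find, for each $\Sigma=YY^T$, an admissible $K$ that makes it nonpositive.

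Let $Y_u$ consist of the $k$ rows of $Y$ at $u$. Take a polar decomposition $Y_u=O_uX_u$, where $X_u=|Y_u|$ and $O_u$ has operator norm at most one. Since $|\Pi Y_v|=|Y_v|$ for a permutation matrix $\Pi$, Theorem 7 gives $\|X_u-X_v\|_F^2\le2\|Y_u-\Pi Y_v\|_F^2$.

Apply Lemma 11 to each entry of $u\mapsto X_u$. This gives $X_u=\sum_t\phi_{u,t}C_t+\Xi_u$, where
$$\sum_t\|C_t\|_F^2+\sum_ud_u\|\Xi_u\|_F^2\le6\sum_u\ell_u\|X_u\|_F^2+3\sum_{u,v}w_{uv}\|X_u-X_v\|_F^2\le12\,\mathrm{Tr}(\Sigma Q).$$

Let $a_{(u,b)}$ be the tensor product of $\phi_u$ with row $b$ of $O_u$. It has length at most one. We have
$$Y_u=\sum_t\phi_{u,t}O_uC_t+O_u\Xi_u .$$
So column $m$ of $Y$ equals $A\alpha+\xi$, where $\alpha$ lists the $m$'th columns of the $C_t$, and $\xi_u$ is the $m$'th column of $O_u\Xi_u$. Apply (1) with $K=AA^T$, sum over $m$, and use $\|O_u\Xi_u\|_F\le\|\Xi_u\|_F$. ∎

**Theorem 13.** *In polynomial time one can compute $0\le\ell\le d$ with $\ell(V)\le r$, and a matrix $A$ with rows of length at most one, such that $Q=\ell+L$ and $H=(AA^T+D^{-1})^{-1}$ satisfy*
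$$\|A\alpha\|_Q\le\|\alpha\|\ \text{ for all }\alpha,\qquad \tfrac14Q\preceq H\preceq100Q.$$

*Proof.* The conclusion of Lemma 12 is equivalent to
$$\begin{pmatrix}K+D^{-1}&I\\ I&12(\ell+L)\end{pmatrix}\succeq0,$$
so a suitable pair $(\ell,K)$ can be found by semidefinite programming. Write $K=A_0A_0^T$ and set $A=A_0(I+A_0^TQA_0)^{-1/2}$. Then $AA^T\preceq K$, which bounds the rows. Under the corresponding change of variables, $A\alpha=A_0\beta$ and $\|\alpha\|^2=\|\beta\|^2+\|A_0\beta\|_Q^2$. This proves the first claim.

If $v=A\alpha+\xi$, then $\|v\|_Q\le\|\alpha\|+\sqrt3\|\xi\|_D$. By (1) and Cauchy–Schwarz, $Q\preceq4H$.

Finally, any $v$ equals $A_0\beta+\xi$ with $\|\beta\|^2+\|\xi\|_D^2\le12\|v\|_Q^2$. Since $\|A_0\beta\|_Q^2\le2\|v\|_Q^2+6\|\xi\|_D^2$, we get
$$\|v\|_H^2\le\|\beta\|^2+7\|\xi\|_D^2+2\|v\|_Q^2\le86\|v\|_Q^2. \qquad∎$$

## 5 Finding a Good Patch

Keep $A,Q,H$ from Theorem 13, and fix $\gamma=10^{-4}$. We are given *prices* $y\in\mathbb R^V$ with $0\le y\le\gamma d$, whose sum $R=y(V)$ is a positive integer. For $v\in\mathbb Z^{\hat V}$, let $y(v)$ be the total price of the vertices $u$ at which $v_u$ is a basis vector. A patch $S$ is *good* if
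$$\mathcal E(S)\le240\,y(S)\qquad\text{and}\qquad y(S)\ge\gamma^2/10 .$$

### 5.1 Sampling from the Support of an Unknown Vector

Correlation with a known vector is enough to locate part of an unknown one.

**Lemma 14.** *Given $z\neq0$, one can compute a distribution $\pi^z$ on $\hat V$ such that, for every vector $\delta$,*
$$\langle\delta,z\rangle_H^2\le800\,\pi^z(\mathrm{supp}\,\delta)\,\|\delta\|_H^2\|z\|_H^2 .$$

*Proof.* Let $g=Q^{-1}Hz$. Then $\langle\delta,z\rangle_H=\langle\delta,g\rangle_Q$ and $\|g\|_Q^2\le100\|z\|_H^2$. Define
$$\pi^z(i)=\Big(\ell_ig_i^2+\tfrac12\sum_jW_{ij}(g_i-g_j)^2\Big)\Big/\|g\|_Q^2 .$$
Only coordinates and edges meeting $\mathrm{supp}\,\delta$ contribute to $\langle\delta,g\rangle_Q$. Their contribution to $\|g\|_Q^2$ is at most $2\pi^z(\mathrm{supp}\,\delta)\|g\|_Q^2$. Apply Cauchy–Schwarz and $Q\preceq4H$. ∎

### 5.2 A Perceptron that Guesses its Mistakes

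---

**Algorithm 1** GROW$(y)$.

**Input.** $A,Q,H$ and prices $y$. Put $t_0=R/\gamma^2$.

**Output.** A list of patches.

**Procedure.**

1. Choose $i\in\hat V$ and $s\in\{\pm1\}$ uniformly. Set $\alpha\leftarrow\gamma s\,a_i$.
2. For $t=1,\dots,t_0$:
   - Let $f=A\alpha$, and let $T$ be its coordinatewise nearest-integer rounding. Add $\mathrm{patch}(T)$ to the list.
   - Let $B=\{i:|T_i-f_i|\ge1/4\}$. Let $\psi$ equal $T-f$ on $B$ and zero elsewhere. Put $z=f+\psi$.
   - Draw $i$ by one of the following four rules, chosen uniformly. If the rule is undefined, take any $i$.
     - (i) Draw $i\in B$ proportionally to $d_i$.
     - (ii) Draw $i$ from $\pi^z$.
     - (iii) Draw $i$ from $\pi^T$.
     - (iv) Draw $u$ proportionally to $y_u$, then $i$ uniformly from the support of $T_u$.
   - Choose $s\in\{\pm1\}$ uniformly. Set $\alpha\leftarrow\alpha+\gamma s\,a_i$.

---

**Theorem 15** (Main technical tool). *Suppose that some labeling $\sigma$ has $\|\sigma\|_H^2<R$. Then Algorithm 1, which runs in time $(nkR)^{O(1)}$, lists a good patch with probability at least $2^{-O(R)}/(nk)$.*

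We first define the target of the perceptron. Let $x$ minimize
$$\Psi(v)=\|v\|_H^2-y(v)\qquad\text{over all }v\in\mathbb Z^{\hat V}.$$
A minimizer exists because $H\succ0$ and $y$ is bounded. Since $\Psi(x)\le\Psi(\sigma)<0$, we have $x\ne0$ and $\|x\|_H^2<R$. The vector $x$ need not be a patch, or even be nonnegative.

Let $\alpha^*$ attain the minimum in (1) for $x$, and put $f^*=A\alpha^*$. Moving $x_i$ by one towards $f_i^*$ changes $\|x-f^*\|_D^2$ by $d_i(1-2|x_i-f_i^*|)$, and changes $y(x)$ by at most $\gamma d_i$. Minimality therefore gives
$$|x_i-f_i^*|\le(1+\gamma)/2\qquad\text{for all }i. \tag{2}$$

The *mistakes* of $\alpha$ are the coordinates in $E=\{i:|f_i-f_i^*|\ge\gamma\}$. An update is *correct* if $i\in E$ and $s$ is the sign of $f_i^*-f_i$. A correct update decreases $\|\alpha-\alpha^*\|^2$ by at least $2\gamma^2-\gamma^2\|a_i\|^2\ge\gamma^2$. So after $t$ correct updates starting from zero,
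$$\|\alpha-\alpha^*\|^2\le\|\alpha^*\|^2-\gamma^2t. \tag{3}$$
Since $\|\alpha^*\|^2<R$, this forces $t<t_0$.

**Lemma 16.** *There is an absolute constant $c_0\in(0,1)$ with the following property. If (3) holds with $t\ge1$, then either $\mathrm{patch}(T)$ is good, or one of the rules (i)–(iv) draws a mistake with probability at least $c_0t/t_0$.*

*Proof.* Put $M=\|\alpha\|^2+\|\psi\|_D^2+\gamma^2t$. Then $d(B)\le16M$, and $\|z\|_H^2\le M$ by (1).

*Step 1: $T$ is not too long.* Let $\rho:\mathbb R\to\mathbb R$ equal the nearest integer at points within $1/4$ of an integer, and be linear in between. It is 2-Lipschitz and $\rho(0)=0$, so $\|\rho(f)\|_Q\le2\|f\|_Q\le2\sqrt M$. The vector $T-\rho(f)$ is supported on $B$ and has entries at most $1/2$ in absolute value. Thus $\|T-\rho(f)\|_Q^2\le3d(B)/4\le12M$. Hence
$$\mathcal E(T)\le\|T\|_Q^2\le36M,\qquad\|T\|_H^2\le3600M. \tag{4}$$

*Step 2: adjusting the target.* Let $\tilde x$ agree with $x$ on $E$ and with $T$ off $E$. Then $\delta=\tilde x-T$ is an integer vector supported on $E$.

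Suppose that $\tilde x_i\ne x_i$. Then $i\notin E$ and
$$1\le|x_i-f_i^*|+\gamma+|f_i-T_i| .$$
By (2), $i\in B$. Also $|x_i-f_i^*|\ge\frac12-\gamma$, while $|\tilde x_i-f_i^*|\le\frac12+\gamma$. So changing $x_i$ to $\tilde x_i$ raises $\|x-f^*\|_D^2$ by at most $2\gamma d_i$, and lowers the price by at most $\gamma d_i$. Summing over $B$,
$$\Psi(x)\le\Psi(\tilde x)\le\|\alpha^*\|^2+\|\tilde x-f^*\|_D^2-y(\tilde x)\le\Psi(x)+48\gamma M. \tag{5}$$
In particular $\|\tilde x\|_H^2\le R+M$. With (4) this gives $\|\delta\|_H^2=O(R+M)$.

*Step 3: when mistakes are easy to find.* Let $U$ be the set of vertices where $\tilde x_u$ is a basis vector, but $T_u$ is neither zero nor a basis vector. Consider the four inequalities
$$d(B\cap E)\le\gamma M,\quad|\langle\delta,z\rangle_H|\le\gamma M,\quad|\langle\delta,T\rangle_H|\le\gamma M,\quad y(U)\le\gamma M. \tag{6}$$

- If the first fails, rule (i) hits $E$ with probability at least $\gamma/16$.
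- If the second or third fails, Lemma 14 shows that rule (ii) or (iii) hits $E$ with probability $\Omega(M/(R+M))$.
- For $u\in U$, at least half of the support of $T_u$ lies in $\mathrm{supp}\,\delta\subseteq E$. So if the fourth fails, rule (iv) hits $E$ with probability at least $\gamma M/(2R)$.

Since $M\ge\gamma^2t$ and $t<t_0$, we have $M/(R+M)\ge t/(2t_0)$. We are therefore done unless all of (6) holds, which we now assume.

*Step 4: $T$ is not too short.* Call a pair $(\beta,\xi)$ a representation of $A\beta+\xi$, and give pairs the inner product $\langle\beta,\beta'\rangle+\langle\xi,\xi'\rangle_D$. By (1), $\|\cdot\|_H$ is the resulting quotient norm.

Let $p$ be the shortest representation of $\tilde x$. It is orthogonal to all representations of zero. The pair $p^*=(\alpha^*,\tilde x-f^*)$ also represents $\tilde x$, and $q=(\alpha,\psi)$ represents $z$. Using (5),
$$\langle\tilde x,z\rangle_H=\langle p,q\rangle,\qquad\|p^*-p\|^2=\|p^*\|^2-\|p\|^2\le48\gamma M,\qquad\|q\|^2\le M .$$

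We bound $\langle p^*,q\rangle$ from below. By (3), $\langle\alpha^*,\alpha\rangle\ge\frac12(\|\alpha\|^2+\gamma^2t)$. For $i\in B\setminus E$,
$$(\tilde x_i-f_i^*)\psi_i\ge\psi_i^2-\gamma|\psi_i|\ge\psi_i^2/2 .$$
For $i\in B\cap E$, the same product is at least $\psi_i^2/2-1$, by (2). Hence
$$\langle p^*,q\rangle\ge M/2-d(B\cap E)\ge(\tfrac12-\gamma)M .$$
It follows that
$$\langle T,z\rangle_H=\langle p,q\rangle-\langle\delta,z\rangle_H\ge\big(\tfrac12-2\gamma-\sqrt{48\gamma}\big)M\ge0.4M .$$
Since $\|z\|_H^2\le M$, we conclude that $\|T\|_H^2\ge0.16M$.

*Step 5: the prices pay for $T$.* If $\tilde x_u$ is a basis vector, then $T_u$ is one, or $\delta_u$ is one, or $u\in U$. So $y(\tilde x)\le y(T)+y(\delta)+\gamma M$. Expanding $\|T+\delta\|_H^2$ and using (6),
$$\Psi(\tilde x)\ge\Psi(\delta)+0.16M-3\gamma M-y(T).$$
As $\delta$ is an integer vector, $\Psi(\delta)\ge\Psi(x)$. Comparison with (5) gives
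$$y(T)\ge(0.16-51\gamma)M\ge0.15M .$$
For $S=\mathrm{patch}(T)$ we have $y(S)=y(T)\ge0.15\gamma^2$. By Observation 6(b) and (4), $\mathcal E(S)\le36M\le240\,y(S)$. So $S$ is good. ∎

*Proof of Theorem 15.* By (2) and $x\neq0$, the zero vector has a mistake. So the first update is correct with probability at least $1/(2nk)$.

Suppose that the first $t$ updates were correct and no good patch has been listed. By Lemma 16, the next update is correct with probability at least $c_0t/(8t_0)$. There cannot be $t_0$ correct updates. So a good patch is listed with probability at least
$$\frac1{2nk}\prod_{t=1}^{t_0}\frac{c_0t}{8t_0}\ge\frac1{2nk}\Big(\frac{c_0}{8e}\Big)^{t_0}=\frac{2^{-O(R)}}{nk}. \qquad∎$$

## 6 Faster Solver for Unique Games

### 6.1 A Constant Ratio for Constant $\lambda_r$

---

**Algorithm 2** Local search.

**Input.** A game with $\lambda_r\ge1/2$.

**Output.** A labeling $\tau$.

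**Procedure.** Start from any labeling $\tau$. While $\mathcal E(\tau)>0$:

1. Rescale the game so that $\mathcal E(\tau)=10^7r$, and compute $A,Q,H$ by Theorem 13.
2. Set $y_u=\gamma\,\mathrm{viol}_u(\tau)$, so that $R=1000r$. Run GROW$(y)$ independently $2^{O(r)}(nk)^{O(1)}$ times.
3. For each listed patch $S$, overwrite $\tau$ by $S$ on $V(S)$. Let $\tau'$ be the cheapest result.
4. If $\mathcal E(\tau')\le\mathcal E(\tau)-10^{-6}$, set $\tau\leftarrow\tau'$. Otherwise stop.

---

**Theorem 17.** *Algorithm 2 runs in time $2^{O(r)}(nk)^{O(1)}$. With high probability its output satisfies $\mathcal E(\tau)\le10^7\,\mathrm{OPT}$.*

*Proof of Running Time.* Every round but the last multiplies the cost by $1-\Omega(1/r)$. The ratio of any two nonzero costs is at most exponential in a polynomial of the input length. So there are polynomially many rounds. ∎

*Proof of Correctness.* Suppose that $\mathcal E(\tau)>10^7\,\mathrm{OPT}$. After rescaling, $\mathrm{OPT}<r$. An optimal labeling $\sigma$ then has
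$$\|\sigma\|_H^2\le100(\ell(V)+\mathrm{OPT})\le200r<R .$$
By Theorem 15, a good patch $S$ is listed with high probability. With $U=V\setminus V(S)$ we have $\mathcal E_U(\tau)\le\mathcal E(\tau)-y(S)/\gamma$. By Observation 6(a), overwriting by $S$ lowers the cost by at least
$$y(S)/\gamma-2\mathcal E(S)\ge9520\,y(S)>10^{-6}.$$
So the algorithm does not stop in this round. ∎

### 6.2 The General Case

Round $\lambda$ down to a power of two, and define
$$W'=\lambda D(\lambda D+L)^{-1}D=D\sum_{t\ge0}\frac{\lambda}{(1+\lambda)^{t+1}}(D^{-1}W)^t .$$
The series shows that $W'$ is a game with the same degrees as $W$. Write $\mathcal E'$ and $\mathrm{OPT}'$ for its energy and optimum.

**Lemma 18.** *The game $W'$ has $r$'th eigenvalue at least $1/2$. For every $f$, with $h=D^{-1}W'f$,*
$$\mathcal E(f)/3\le\mathcal E'(f)\le\mathcal E(f)/\lambda,\qquad\mathcal E'(f)=\mathcal E(h)/\lambda+\|f-h\|_D^2 .$$

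*Proof.* On both $V$ and $\hat V$, the construction preserves eigenvectors and replaces a Laplacian eigenvalue $\nu\in[0,2]$ by $\nu/(\lambda+\nu)$. This gives the first claim and the two inequalities. On an eigenvector, $h=\frac\lambda{\lambda+\nu}f$, and the identity reads $\frac\nu{\lambda+\nu}=\frac{\lambda\nu+\nu^2}{(\lambda+\nu)^2}$. ∎

**Lemma 19.** *Given a labeling $\tau$ with $\mathcal E'(\tau)=\Delta$, one can find in polynomial time a patch $S$ with $\mathcal E(S)\le36\sqrt\lambda\,\Delta$ and $d(V\setminus V(S))\le16\Delta$.*

*Proof.* Let $h=D^{-1}W'\tau$. Each block $h_u$ is a probability vector. By Lemma 18, $\mathcal E(h)\le\lambda\Delta$ and $\|h-\tau\|_D^2\le\Delta$.

For $\theta\in[1/2,3/4]$, the indicator $S_\theta$ of $\{i:h_i>\theta\}$ is a patch. If it leaves $u$ unlabeled, then $h_{(u,\tau(u))}\le3/4$. This gives the bound on the volume.

Let $\bar h$ be $h$ clipped to $[1/2,3/4]$. For uniformly random $\theta$,
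$$\mathbb E\,\mathcal E(S_\theta)=2\sum_{i,j}W_{ij}|\bar h_i-\bar h_j| .$$
The set $Z=\{i:1/4\le h_i\le7/8\}$ has $d(Z)\le64\Delta$. By Cauchy–Schwarz, the pairs meeting $Z$ contribute at most $\sqrt{2d(Z)\cdot2\mathcal E(h)}\le16\sqrt\lambda\,\Delta$ to the sum. Every other pair has $|\bar h_i-\bar h_j|\le(h_i-h_j)^2$, so these contribute at most $2\lambda\Delta$. Take the best threshold. ∎

*Proof of Theorem 1.* Run Algorithm 2 on $W'$. It returns $\tau$ with
$$\Delta=\mathcal E'(\tau)\le10^7\,\mathrm{OPT}'\le10^7\,\mathrm{OPT}/\lambda .$$
Since $\mathcal E(\tau)\le3\Delta$, this is already an $O(1/\lambda)$ approximation.

Next take $S$ from Lemma 19, and let $U=V\setminus V(S)$. The instance induced on $U$ has total weight $O(\Delta)$ and optimum at most $\mathrm{OPT}$. Label it using Theorem 8, repeated a few times, and label the other vertices by $S$. By Observation 6(a), the cost is
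$$O\big(\sqrt\lambda\,\Delta+\sqrt{\Delta\cdot\mathrm{OPT}\cdot\log k}\big)=O\big(\sqrt{\log k/\lambda}\big)\,\mathrm{OPT}.$$
Return the better of the two labelings. ∎

## 7 Applications to graph partitioning

We now prove Theorem 2. Like [AHRS25], we combine subspace enumeration [Kol11, ABS10] with a convex program. A multiplicative guarantee requires the enumeration to be accurate relative to $\mathrm{OPT}$, and Theorem 9 provides this. Put $\mathrm{Var}(v)=\sum_ud_uv_u(1-v_u)$.

**Lemma 20.** *In time $\varepsilon^{-O(r)}n^{O(1)}$ one can find $v\in[0,1]^V$ with $\langle b,v\rangle=\mu$ and*
$$\mathcal E_G(v)+\lambda\mathrm{Var}(v)\le(1+\varepsilon)\mathrm{OPT}.$$

*Proof.* Let $x$ be the indicator of an optimal set. Let $F$ be as in the proof of Lemma 11, and let $P=FF^TD$. For all $g$ we have $\mathcal E_G(g)\ge\lambda\|g-Pg\|_D^2=\lambda\|g\|_D^2-\lambda\|Pg\|_D^2$. So for each $z$ the function
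$$J_z(v)=\mathcal E_G(v)+\lambda\mathrm{Var}(v)+\lambda\|Pv-z\|_D^2$$
is convex. Moreover $J_z(x)=\mathrm{OPT}+\lambda\|Px-z\|_D^2$.

Apply Theorem 9 to $D^{1/2}F$ and $D^{1/2}x$, trying all $2^{O(r)}$ values of $x$ on the selected rows. With probability at least $1/2$, which repetition amplifies, one of the resulting vectors $z_0$ in the span of $F$ satisfies
$$\|z_0-Px\|_D^2\le\|x-Px\|_D^2\le\mathrm{OPT}/\lambda .$$
Guess $\mathrm{OPT}$ within a factor of two. A net of size $\varepsilon^{-O(r)}$ around $z_0$, inside this span, then contains $z$ with $\lambda\|z-Px\|_D^2\le\varepsilon\,\mathrm{OPT}$.

For every candidate $z$, minimize $J_z$ over $\{v\in[0,1]^V:\langle b,v\rangle=\mu\}$. Keep the solution with the least value of $\mathcal E_G(v)+\lambda\mathrm{Var}(v)$. ∎

*Proof of Theorem 2.* Take $v$ from Lemma 20. The function $\Gamma=\mathcal E_G+\mathrm{Var}$ is multilinear and equals the cut weight on $\{0,1\}^V$. Since $\lambda\le1$, for every $\kappa\ge0$ we have
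$$\Gamma(v)+\kappa\mathrm{Var}(v)\le(1+\kappa)(1+\varepsilon)\mathrm{OPT}/\lambda. \tag{7}$$

We use pipage rounding [AS04]. If $q\ge2$ coordinates are fractional, then some pair $u,u'$ of them satisfies
$$\frac{2w_{uu'}}{b_ub_{u'}}\le\frac1{q-1}\Big(\frac{d_u}{b_u^2}+\frac{d_{u'}}{b_{u'}^2}\Big).$$
Indeed, over all such pairs, the right sides sum to $\sum d_u/b_u^2$, and the left sides sum to at most this.

Consider the line that increases $v_u$ at rate $1/b_u$ and decreases $v_{u'}$ at rate $1/b_{u'}$. It preserves $\langle b,v\rangle$. If $\kappa\ge1/(q-1)$, the displayed inequality says that $\Gamma+\kappa\mathrm{Var}$ is concave along it. So we can make one more coordinate integral without increasing that function.

(a) Use $\kappa=\varepsilon$ until at most $1+1/\varepsilon$ fractional coordinates remain. Round these one at a time without increasing $\Gamma$. Apply (7) and rescale $\varepsilon$.

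(b) Use $\kappa=1$. Since $\mu$ is an integer, exactly one fractional coordinate cannot remain. Apply (7) and rescale $\varepsilon$.

(c) Take $b\equiv1$ and try every $\mu$. The multilinear function $N(v)=\sum_{u\ne u'}v_u(1-v_{u'})$ extends $|S|(n-|S|)$, and
$$N(v)=\mu(n-\mu)-\sum_uv_u(1-v_u)\ge(1-1/n)\,\mu(n-\mu).$$
Round one coordinate at a time, keeping $N>0$ and never increasing $\Gamma/N$. Apply (7) with $\kappa=0$. ∎

| Problem | Ratio in [GS12] | Time in [GS12] | New ratio | New time |
|---|---|---|---|---|
| Unique Games | $(2+\varepsilon)/\lambda$ | $k^{O(r/\varepsilon)}n^{O(1)}$ | $O(\min\{1/\lambda,\sqrt{\log k/\lambda}\})$ | $2^{O(r)}(nk)^{O(1)}$ |
| Unique Games, fixed $k$ | $O(1/\lambda)$ | $2^{O(r)}n^{O(1)}$ | $O(1/\sqrt\lambda)$ | $2^{O(r)}n^{O(1)}$ |
| Near-bisection | $(1+\varepsilon)/\lambda$, imbalance $o(n)$ | $2^{O(r/\varepsilon^3)}n^{O(1/\varepsilon)}$ | $(1+\varepsilon)/\lambda$, imbalance $O(1/\varepsilon)$ | $\varepsilon^{-O(r)}n^{O(1)}$ |
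| Exact bisection | none | none | $(2+\varepsilon)/\lambda$ | $\varepsilon^{-O(r)}n^{O(1)}$ |

Figure 1: Comparison with the guarantees of Guruswami and Sinop.

We close with what is not settled here.

- The constants in Theorem 1 are large. When $\log k$ is of order $1/\lambda$ or more, our gain is in the running time only, and [GS12] has the smaller constant in the ratio.
- We do not know whether time $2^{o(r)}(nk)^{O(1)}$ suffices for Theorem 1, or whether exact bisection admits the ratio $(1+\varepsilon)/\lambda$ in the time of Theorem 2.

## References

[ABS10] S. Arora, B. Barak, D. Steurer. Subexponential algorithms for Unique Games and related problems. FOCS 2010.

[AHRS25] P. Anderson, S. B. Hopkins, A. Rajaraman, D. Steurer. Faster MAX-CUT on bounded threshold rank graphs. arXiv:2511.11499.

[AKK+08] S. Arora, S. Khot, A. Kolla, D. Steurer, M. Tulsiani, N. Vishnoi. Unique games on expanding constraint graphs are easy. STOC 2008.

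[AS04] A. Ageev, M. Sviridenko. Pipage rounding: a new method of constructing algorithms with proven performance guarantee. J. Comb. Optim., 2004.

[AY81] H. Araki, S. Yamagami. An inequality for Hilbert–Schmidt norm. Comm. Math. Phys., 1981.

[BRS11] B. Barak, P. Raghavendra, D. Steurer. Rounding semidefinite programming hierarchies via global correlation. FOCS 2011.

[BVZ01] Y. Boykov, O. Veksler, R. Zabih. Fast approximate energy minimization via graph cuts. IEEE TPAMI, 2001.

[CMM06] M. Charikar, K. Makarychev, Y. Makarychev. Near-optimal algorithms for unique games. STOC 2006.

[CP19] X. Chen, E. Price. Active regression via linear-sample sparsification. COLT 2019.

[DKM26] K. Deguchi, K. Kawarabayashi, H. Mori. EPTAS for hard graph cut problems for dense graphs. arXiv:2605.07265.

[GS11] V. Guruswami, A. K. Sinop. Lasserre hierarchy, higher eigenvalues, and approximation schemes for graph partitioning and quadratic integer programming with PSD objectives. FOCS 2011.

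[GS12] V. Guruswami, A. K. Sinop. Faster SDP hierarchy solvers for local rounding algorithms. FOCS 2012; arXiv:1207.4372.

[Kar93] D. Karger. Global min-cuts in RNC, and other ramifications of a simple min-cut algorithm. SODA 1993.

[Kho02] S. Khot. On the power of unique 2-prover 1-round games. STOC 2002.

[KKMO07] S. Khot, G. Kindler, E. Mossel, R. O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? SIAM J. Comput., 2007.

[KLL+13] T. C. Kwok, L. C. Lau, Y. T. Lee, S. Oveis Gharan, L. Trevisan. Improved Cheeger's inequality. STOC 2013.

[Kol11] A. Kolla. Spectral algorithms for Unique Games. Computational Complexity, 2011.

[KW60] J. Kiefer, J. Wolfowitz. The equivalence of two extremum problems. Canad. J. Math., 1960.

[MM10] K. Makarychev, Y. Makarychev. How to play Unique Games on expanders. WAOA 2010.

[MOO10] E. Mossel, R. O'Donnell, K. Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. Ann. of Math., 2010.

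[Nov62] A. Novikoff. On convergence proofs for perceptrons. Symposium on the Mathematical Theory of Automata, 1962.

[Ope26] OpenAI. The Unique Games Theorem. Preprint, September 2026.

[RS10] P. Raghavendra, D. Steurer. Graph expansion and the Unique Games conjecture. STOC 2010.

## A Optimality of the Ratios

*Proof of Theorem 3(a).* For $\lambda>1/2$ the claimed factor is below one once $c\le1/2$, so assume $\lambda\le1/2$. Apply Theorem 10 with $\rho=1-\lambda$ and sufficiently small $\zeta$.

Write $Y=\rho X+\sqrt{1-\rho^2}\,Z$ with $Z$ an independent standard Gaussian. Since $t\ge0$ and $1-\rho^2\ge\lambda$, the event that $t\le X\le t+\sqrt\lambda$ and $Z<-1$ implies $Y<t$. The Gaussian hazard rate on $[t,\infty)$ is $\Omega(1+t)=\Omega(\sqrt{\log k})$. Hence
$$\Pr[Y<t\mid X\ge t]=\Omega\big(\min\{1,\sqrt{\lambda\log k}\}\big).$$

Scale the hard instance by $1-\lambda$, and add $\lambda d_ud_v/d(V)$ to every $w_{uv}$, spread equally over the $k$ cyclic shifts. The degrees are unchanged, and now $\lambda_2\ge\lambda$. The least violated fraction is at most $2\lambda+\zeta$ in the first case of Theorem 10, and $\Omega(\min\{1,\sqrt{\lambda\log k}\})$ in the second. The ratio of these is the claimed factor.

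Finally, delete the loops. This subtracts the same amount from the cost of every labeling, so the gap does not shrink. It preserves the Laplacian of the constraint graph and lowers degrees, so $\lambda_2$ does not decrease. ∎

*Proof of Theorem 3(b).* The hypothesis states that for every $\zeta>0$ there is $\delta>0$ such that the following two cases are NP-hard to distinguish for a $d$-regular graph. In the first, some set of $\delta n$ vertices has cut weight at most $\zeta\delta nd$. In the second, every such set has cut weight at least $(1-\zeta)\delta nd$. Considering a random set shows that the second case requires $\delta\le\zeta+o(1)$.

Scale the graph by $1-\lambda$ and add a complete graph with edge weights $\lambda d/n$, so that $\lambda_2\ge\lambda$. In the first case the optimum is at most $(\lambda+\zeta)\delta nd$. In the second, every set of $\delta n\pm o(n)$ vertices has cut weight at least $(1-2\zeta-o(1))\delta nd$. Letting $\zeta\to0$ gives the claim for small set expansion.

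For bisection, add two disjoint cliques of sizes $2n$ and $2n+(1-2\delta)n$, with edges too heavy to cut. The union has $\lambda_4\ge\lambda$. A cheap near-bisection must separate the two cliques, and must place $\delta n\pm o(n)$ of the original vertices with the larger one. So the same gap holds. ∎
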